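# Non-Uniform Cellular Automata: surjectivity, injectivity, and finite windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dennunzio, Formenti and Provillard proved that surjectivity and injectivity are decidable for non-uniform cellular automata whose local rules are eventually periodic in both directions. We give a shorter proof, in which one computation on finite words settles both questions without graphs or results from automata theory. The last part shortens the proof of their characterization of equicontinuous cellular automata.

*Keywords:* cellular automata, non-uniform cellular automata, decidability, symbolic dynamics

## 1. Introduction

Many complex systems consist of simple components which interact only with their neighbors. Cellular automata (CA) model the case where all components obey the same rule. When some components are faulty, or when their behavior depends on their position, a better model is a non-uniform CA (νCA), in which each site has its own rule [3]. Two basic questions about such a system are whether every state can be produced (surjectivity) and whether a state determines its past (injectivity).

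Dennunzio, Formenti and Provillard showed that both questions are decidable when the rules are eventually periodic in both directions [3, Theorem 5.3]. Their proof passes to period 1 by a conjugacy, builds a layered De Bruijn graph, and turns surjectivity into a test on the language of that graph. For injectivity, it forms a product graph, reduces it according to its strongly connected components, and performs a second language test. The later approach through languages of rule distributions [4] also uses both graphs. One can instead express the two properties in monadic second-order logic and invoke Büchi's theorem [2], in the spirit of [5, 11], but this leaves the work to the theory of automata on infinite words.

The present proof rests on two observations.

*One window is enough.* If two distinct configurations have the same image, deleting cells near the origin brings their first difference into a fixed central window. Both properties then concern the number of ways in which a pre-image of a long word can fill this window: at least one for surjectivity, at most one for injectivity.

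*One sequence is enough.* To follow these numbers as the words grow, it suffices to remember the center and the two ends of each pre-image. This gives a sequence in a finite set in which each term determines the next. We compute it until it repeats.

Remembering the set of ends of the pre-images is the subset construction [9], which Amoroso and Patt [1] used for surjectivity of CA. The closest precedent is due to Wang et al. [12], who remember both ends and decide injectivity of uniform CA by looking for periodic pairs with equal images. That criterion does not carry over to νCA (see Example 1). What we add is the deletion argument and the recording of the central window. They make the conjugacy, both graphs and both language tests unnecessary.

The last part is independent of the rest. It treats the other principal theorem of [3], on equicontinuity. All proofs are self-contained.

## 2. Background

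**Configurations and CA.** Let $A$ be a finite alphabet. The set $A^{\mathbb Z}$ of *configurations* is compact for the product topology. We write $x_{[i,j]}=x_i\cdots x_j$, and similarly for half-open intervals. A *local rule* of radius $r$ is a map $f:A^{2r+1}\to A$. It defines the CA $F(x)_i=f(x_{[i-r,i+r]})$.

**Dynamical properties.** A map $G:A^{\mathbb Z}\to A^{\mathbb Z}$ is *ultimately periodic* if $G^{q+p}=G^q$ for some $q\ge0$ and $p>0$. It is *equicontinuous* if for every $m$ there is $m'$ such that $x_{[-m',m']}$ determines $G^t(x)_{[-m,m]}$ for all $t\ge0$.

## 3. Non-Uniform Cellular Automata

The following classes are those of [3].

**Definition 3.1 (νCA, dνCA, pνCA).** A *νCA* is a map $H:A^{\mathbb Z}\to A^{\mathbb Z}$ of the form
$$H(x)_i=h_i(x_{[i-r_i,\,i+r_i]}),$$
where $h_i$ is a local rule of radius $r_i$. It is a *dνCA with default rule* $f$ if $h_i=f$ for all but finitely many $i$. It is a *pνCA* if there are $k\ge0$ and a *structural period* $p>0$ such that $h_{i+p}=h_i$ and $h_{-i-p}=h_{-i}$ for all $i>k$.

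Every νCA is continuous. A pνCA is given to an algorithm by $A$, $k$, $p$ and the tables of the rules $h_i$ with $|i|\le k+p$.

**Example 1.** On $A=\{0,1\}$, let $H(x)_i=x_i$ for $i\le0$ and $H(x)_i=x_{i-1}\oplus x_i$ for $i>0$. This pνCA is bijective, since $x_i=H(x)_0\oplus\cdots\oplus H(x)_i$ for $i\geq 0$. Yet the rule on its right half gives the same image to the two constant configurations, and $H^{-1}$ has no bounded radius. So injectivity cannot be tested on the periodic parts alone, nor by searching for an inverse of bounded radius.

A single parameter will suffice. Given a pνCA, choose a positive multiple $r$ of $p$ which is at least $k$ and at least every radius. Adding ignored arguments, regard every rule as having radius $r$. Then
$$h_{i+r}=h_i\quad\text{and}\quad h_{-i-r}=h_{-i}\qquad\text{for all } i>r. \tag{1}$$

## 4. Basic Properties and Decidability

In this section, $H$ is a pνCA of radius $r$ satisfying (1).

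**Definition 4.1 (Core).** The *core* of a configuration $x$ is $x_{[-3r,3r]}$. The core of a word of odd length at least $6r+1$ is its central factor of length $6r+1$.

For a CA, the shift moves any difference between two configurations to the origin. The next lemma takes the place of that argument.

**Lemma 4.1.** *If $H$ is not injective, then two configurations with different cores have the same image.*

*Proof.* Among the pairs $x\ne y$ with $H(x)=H(y)$, choose one for which $m=\min\{|i|:x_i\ne y_i\}$ is least. Suppose that $m>3r$. For any configuration $z$, let $z'$ be obtained by deleting the cells $1\le|i|\le r$ and closing the gaps:
$$z'_0=z_0,\qquad z'_i=z_{i+r},\qquad z'_{-i}=z_{-i-r}\qquad(i>0).$$
For $i>r$, all neighbors of $i$ are positive, so (1) gives
$$H(z')_i=h_i(z_{[i,i+2r]})=h_{i+r}(z_{[i,i+2r]})=H(z)_{i+r}.$$
Symmetrically, $H(z')_{-i}=H(z)_{-i-r}$. Hence $H(x')$ and $H(y')$ agree outside $[-r,r]$. They also agree on $[-r,r]$, because $x'$ and $y'$ first differ at distance $m-r>2r$ from the origin. Thus the pair $x',y'$ contradicts the minimality of $m$. ∎

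For $n\ge2r$, define $H_n:A^{2n+2r+1}\to A^{2n+1}$ by
$$H_n(x_{[-n-r,n+r]})=H(x)_{[-n,n]}.$$
For $w\in A^{2n+1}$, let $N(w)$ be the number of distinct cores of the words in $H_n^{-1}(w)$.

**Lemma 4.2.**

1. *$H$ is surjective iff, for every $n\ge2r$, all $w\in A^{2n+1}$ satisfy $N(w)\ge1$.*
2. *$H$ is injective iff, for some $n\ge2r$, all $w\in A^{2n+1}$ satisfy $N(w)\le1$.*

*Proof.* 1. The condition says that $H(A^{\mathbb Z})$ is dense. This set is compact, so it is dense iff it equals $A^{\mathbb Z}$.

2. Let $C_n$ be the set of pairs of configurations which have different cores and whose images agree on $[-n,n]$. The condition says that some $C_n$ is empty. The sets $C_n$ are compact and decreasing, so this holds iff $\bigcap_n C_n=\emptyset$. By Lemma 4.1, the intersection is empty iff $H$ is injective. ∎

It remains to examine all values of $n$ in finite time.

**Definition 4.2 (Sketch).** Let $u$ be a word of odd length at least $6r+1$. Denote by $\alpha(u)$ its first $2r$ letters, by $\gamma(u)$ its core, and by $\beta(u)$ its last $2r$ letters; these factors may overlap. The *sketch* of $u$ is
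$$s(u)=\alpha(u)\,\gamma(u)\,\beta(u)\in A^{10r+1}.$$
For $n\ge2r$ and $w\in A^{2n+1}$, put
$$S(w)=\{s(u):H_n(u)=w\},\qquad \mathcal S_n=\{S(w):w\in A^{2n+1}\}.$$

A word and its sketch have the same $\alpha$, $\gamma$ and $\beta$. In particular, $N(w)$ is the number of distinct cores in $S(w)$.

**Lemma 4.3.** *The family $\mathcal S_{n+1}$ is determined by $\mathcal S_n$ and $n \bmod r$.*

*Proof.* Let $u\in A^{2n+2r+1}$, $v=s(u)$ and $c,d\in A$. Then $s(cud)=s(cvd)$, and $H_{n+1}(cud)$ is the concatenation
$$h_{-n-1}\big(c\,\alpha(v)\big)\;\,H_n(u)\;\,h_{n+1}\big(\beta(v)\,d\big).$$
Therefore, for $w\in A^{2n+1}$ and $a,b\in A$,
$$S(awb)=\big\{s(cvd)\;:\;v\in S(w),\ c,d\in A,\ h_{-n-1}(c\,\alpha(v))=a,\ h_{n+1}(\beta(v)\,d)=b\big\}.$$
The right-hand side involves only $S(w)$, $a$, $b$ and the two rules $h_{\pm(n+1)}$. By (1), these rules depend only on $n\bmod r$. Letting $w$, $a$ and $b$ vary gives the claim. ∎

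**Theorem 4.4** ([3, Theorem 5.3]). *There is an algorithm which, given a pνCA, decides whether it is surjective and whether it is injective.*

*Proof.* Choose $r$ as in Section 3. For $n=2r,2r+1,\dots$, compute the pair $(\mathcal S_n,\ n\bmod r)$ by enumerating $A^{2n+2r+1}$, and stop when a pair is repeated. This must happen, since each $\mathcal S_n$ is a family of subsets of the fixed finite set $A^{10r+1}$. By Lemma 4.3 each pair determines the next, so all the families $\mathcal S_n$ have appeared by then. By Lemma 4.2:

- $H$ is surjective iff no computed family contains the empty set;
- $H$ is injective iff, in some computed family, no set contains two sketches with different cores. ∎

## 5. Dynamics

We now turn to perturbations of equicontinuous CA. Throughout this section, $F$ is a CA with local rule $f$ of radius $r\ge1$.

**Definition 5.1 (Strongly blocking word [3]).** Let $0<s\le l$. A word $u\in A^l$ is *strongly $s$-blocking* for $F$ if some offset $d\in[0,l-s]$ has the following property. For every νCA $H$ which uses $f$ at all sites of $[0,l)$, the sequence $\big(H^t(x)_{[d,d+s)}\big)_{t\ge0}$ is the same for all $x$ with $x_{[0,l)}=u$.

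The next lemma is essentially the first step of the proof in [3]. That proof then uses blocking words to control the perturbed region, and we replace this part by counting. A related argument, with an iterate that is frozen outside a finite set, appears in [8, Section 5]. The steps concerning $F$ alone are those of Kůrka [7].

**Lemma 5.1.** *Suppose that $F^{q+p}=F^q$ with $p>0$, and put $R=(q+p)r$. If a νCA $H$ uses $f$ at all sites of $[i-R,i+R]$, then, for every $x$,*
$$H^t(x)_i=F^t(x)_i\quad(t\le q+p),\qquad H^{t+p}(x)_i=H^t(x)_i\quad(t\ge q).$$

*Proof.* By induction on $t\le q+p$, the configurations $H^t(x)$ and $F^t(x)$ agree on $[i-R+tr,\,i+R-tr]$. This proves the first identity and shows that $H^{q+p}(x)_i=H^q(x)_i$ for every $x$. Replacing $x$ by $H^{t-q}(x)$ gives the second. ∎

**Theorem 5.2** ([3, Theorem 6.1]). *The three conditions below are equivalent.*

1. *$F$ is equicontinuous.*
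2. *For some $k>0$, all words of length $k$ are strongly $r$-blocking for $F$.*
3. *Every dνCA with default rule $f$ is ultimately periodic.*

*Proof.* Assume (1). The maps $x\mapsto F^t(x)_0$ all depend on one finite window, so two of them coincide. Since $F$ commutes with the shift, $F^{q+p}=F^q$ for some $q\ge0$ and $p>0$. Put $R=(q+p)r$.

(1) ⇒ (2). Take $k=2R+r$ and $d=R$. If $H$ uses $f$ on $[0,k)$, Lemma 5.1 applies at every $i\in[R,R+r)$. For $t\le q+p$, the value $H^t(x)_i=F^t(x)_i$ depends only on $x_{[0,k)}$. The later values repeat these with period $p$.

(1) ⇒ (3). For a dνCA $H$ with default rule $f$, Lemma 5.1 applies outside a finite set $J$ of sites. For any $x$, the configurations $z_j=H^{q+jp}(x)$, $j\ge0$, therefore agree outside $J$ and take at most $M=|A|^{|J|}$ values. Since $z_{j+1}=H^p(z_j)$, it follows that $z_{M+M!}=z_M$. As $M$ does not depend on $x$, the map $H$ is ultimately periodic.

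(3) ⇒ (1). The CA $F$ is itself such a dνCA. So it has finitely many distinct iterates, each of finite radius.

(2) ⇒ (1). Let $x$ and $y$ agree on $[-m-k,m+k]$. By (2) with $H=F$ and shift invariance, each of $[-m-k,-m)$ and $(m,m+k]$ contains an interval of $r$ sites on which $F^t(x)$ and $F^t(y)$ agree for all $t$. A site between these two intervals has all its neighbors in or between them. By induction on $t$, the two orbits agree between the intervals, hence on $[-m,m]$. ∎

## 6. Conclusions

Surjectivity and injectivity of a pνCA can be read from a single eventually periodic sequence. The periodicity of the rules is used twice: to bring a difference into the core, and to make the sequence repeat. Apart from this, the proof needs only compactness and the pigeonhole principle.

The gain is in the proof and not in the running time. For injectivity in particular, our procedure is much slower than the graph methods of [3, 10]. No extension to higher dimensions is possible, since both problems are undecidable for two-dimensional CA [6]. It would be interesting to know which other properties of pνCA can be read from sketches.

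## References

[1] S. Amoroso, Y. N. Patt. Decision procedures for surjectivity and injectivity of parallel maps for tessellation structures. *J. Comput. System Sci.* 6 (1972), 448–464.

[2] J. R. Büchi. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*, Stanford University Press, 1962, 1–11.

[3] A. Dennunzio, E. Formenti, J. Provillard. Non-uniform cellular automata: classes, dynamics, and decidability. *Inform. and Comput.* 215 (2012), 32–46. Theorem numbers refer to arXiv:1107.5228.

[4] A. Dennunzio, E. Formenti, J. Provillard. Local rule distributions, language complexity and non-uniform cellular automata. *Theoret. Comput. Sci.* 504 (2013), 38–51. See also the draft arXiv:1108.1419.

[5] O. Finkel. On decidability properties of one-dimensional cellular automata. arXiv:0903.4615.

[6] J. Kari. Reversibility and surjectivity problems of cellular automata. *J. Comput. System Sci.* 48 (1994), 149–182.

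[7] P. Kůrka. Languages, equicontinuity and attractors in cellular automata. *Ergodic Theory Dynam. Systems* 17 (1997), 417–433.

[8] X. K. Phung. Some pointwise and decidable properties of non-uniform cellular automata. arXiv:2210.00676.

[9] M. O. Rabin, D. Scott. Finite automata and their decision problems. *IBM J. Res. Develop.* 3 (1959), 114–125.

[10] K. Sutner. De Bruijn graphs and linear cellular automata. *Complex Systems* 5 (1991), 19–30.

[11] K. Sutner. Model checking one-dimensional cellular automata. *J. Cellular Automata* 4 (2009), 213–224.

[12] C. Wang, J. Ma, W. Chen, D. Lin, C. Wang. Efficient algorithms for injectivity and bounded surjectivity of one-dimensional nonlinear cellular automata. arXiv:2309.03073.
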